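\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\st}{st}
\newcommand{\kk}{\Bbbk}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\calF}{\mathcal{F}}

\title[Invariant ideals and the sum of transpositions]{Young's lattice, invariant ideals, and the sum of transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Lopatin proved that filters in Young's lattice classify both the $GL(V)$-stable ideals of the enveloping algebra of the free two-step nilpotent Lie algebra on $V$ and the $GL(V)$-stable Poisson ideals of $S(V\oplus\Lambda^2(V))$. We give a short proof. It rests on one inclusion--exclusion identity for the sum of all transpositions, and on the fact that the contents of two corners of a Young diagram differ by at least two. We also shorten the application to weak identities of Weyl and Heisenberg algebras.
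\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant ideals and Young's lattice}
An identity of Schur and Littlewood \cite[Sec.~I.5, Ex.~4]{Mac} factors the sum of all Schur functions:
\begin{equation}\label{eq:littlewood}
\sum_\lambda s_\lambda(x)=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}.
\end{equation}
Let $V$ be a $d$-dimensional vector space in characteristic zero, and let $\nn_2(V)=V\oplus\Lambda^2(V)$ be the Lie algebra in which $[v,w]=v\wedge w$ for $v,w\in V$ and $\Lambda^2(V)$ is central. The product in \eqref{eq:littlewood} is the character of the Poisson algebra $P=S(\nn_2(V))$, and hence of the enveloping algebra $U=U(\nn_2(V))$. Each of these algebras therefore contains every simple polynomial $GL(V)$-module exactly once; see \cite[Sec.~1.1]{DL} for the history of this observation, made by Klyachko and by several others. A stable subspace is thus described by a set of partitions, and Dotsenko and Lopatin \cite[Th.~3.4]{DL} determined which sets describe ideals.

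\begin{itheorem}[Th.~\ref{th:main}]
The $GL(V)$-stable ideals of $U$, and likewise the $GL(V)$-stable Poisson ideals of $P$, correspond bijectively, through their sets of highest weights, to the filters in the lattice of partitions with at most $d$ rows.
\end{itheorem}

The purpose of this note is to give a simpler proof of this theorem.

\subsection{Weak identities}
The classification was applied in \cite[Th.~4.1]{DL} to the Weyl algebra $\mathsf A_n$, with the span $\mathsf V_n$ of its $2n$ generators, and to the Heisenberg Lie algebra $\hh_{2n+1}$. Write $\st_k=\sum_{\tau\in S_k}\operatorname{sgn}(\tau)x_{\tau(1)}\cdots x_{\tau(k)}$.

\begin{itheorem}[Th.~\ref{th:weak}]
Together with $[[x_1,x_2],x_3]$, the polynomial $\st_{2n+1}$ generates the weak identities of $(\mathsf A_n,\mathsf V_n)$, and the polynomial $\st_{2n+2}$ generates those of $(U(\hh_{2n+1}),\hh_{2n+1})$.
\end{itheorem}

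We recover this result from a single evaluation for each pair. Related results of Drensky and of Futorny, Koshlukov and Schwarz are discussed in \cite[Sec.~1.2]{DL}.

\subsection{Methods}
The difficulty in the first theorem is to show that an ideal containing the component $\lambda$ contains each component $\mu$ obtained by adding a box. The proof in \cite{DL} works in $P$. It writes highest weight vectors as products of Pfaffians and passes to adjoint differential operators for a positive definite form over $\mathbb Q$. It treats the first column by two computations, according to parity, and reduces the other columns to the first by a determinant twist and a Pfaffian cofactor identity. The result is then lifted to $U$ through the PBW filtration.

We work in $U$, and need neither explicit vectors nor separate cases. Since $V$ generates $U$, the component $\mu$ is reached from \emph{some} diagram $\nu$ with one box fewer. If it were not reached from $\lambda$, then exchanging the two outer factors of a product $vfw$, with $f$ in the component $\lambda\cap\nu$, would multiply its $\mu$-component by the difference of the contents of two corners of $\mu$. An exchange has order two, and that difference is never $\pm1$. The Poisson statement follows by symmetrization.

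\subsection{Earlier work}
Stable ideals of the commutative algebras $S(S^2(V))$, $S(\Lambda^2(V))$ and $S(V\oplus\Lambda^2(V))$ were described in \cite{Ab}, \cite{AD} and \cite{Das}, respectively. The closest precedent for our argument is the nonvanishing of composites of Olver's Pieri maps \cite{Olv}. Sam and Weyman \cite[Lemma~1.6]{SW} prove it by reducing to two boxes and computing a coefficient, which is nonzero because of the same inequality between contents. Our identity \eqref{eq:key} is a two-sided variant of the relation between Jucys--Murphy elements and adjacent transpositions that underlies Young's seminormal form \cite{OV}. Explicit matrix elements of the generators on the parafermion Fock spaces, which are quotients of the module $U$, were given by Stoilova and Van der Jeugt \cite{SV}. None of these results is used below.

From \cite{DL} we borrow the reversal of words, used there in Remark~3.3 to treat one-sided ideals, and the elementary verification that filters give ideals. Both are reproved here.

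\subsection*{Structure of the paper}
Section~\ref{sec:ideals} proves the classification; its core is Proposition~\ref{prop:step}. Section~\ref{sec:weak} deals with weak identities.

\subsection*{Conventions}
The ground field $\kk$ has characteristic zero. We identify partitions with Young diagrams, write $\Pi_d$ for the set of those with at most $d$ rows, and write $\lambda\lessdot\mu$ if $\mu$ is $\lambda$ with one box added. A \emph{filter} in $\Pi_d$ is a subset, possibly empty, that is closed under passing to larger diagrams of $\Pi_d$. The box in row $i$ and column $j$ has \emph{content} $j-i$, and $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$. The product of two subspaces of an algebra is the span of the products of their elements.

\section{Stable associative and Poisson ideals}\label{sec:ideals}

\subsection{Recollections}
Let $\dim V=d<\infty$. Polynomial $GL(V)$-modules are semisimple, and the simple ones are the Schur modules $S^\lambda(V)$, $\lambda\in\Pi_d$. Pieri's rule \cite[Sec.~I.5]{Mac} states that $V\otimes S^\lambda(V)$ is the direct sum of the $S^\mu(V)$ with $\lambda\lessdot\mu\in\Pi_d$.

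The algebra $U$ is the quotient of the tensor algebra $T(V)$ by the ideal generated by all $[[u,v],w]$ with $u,v,w\in V$. By the PBW theorem, the symmetrization map $\sigma\colon P\to U$ is an isomorphism of $GL(V)$-modules \cite[Sec.~2.4]{Dix}. So \eqref{eq:littlewood} gives
\[
P=\bigoplus_{\lambda\in\Pi_d}P_\lambda,\qquad
U=\bigoplus_{\lambda\in\Pi_d}U_\lambda,\qquad
U_\lambda=\sigma(P_\lambda)\cong S^\lambda(V).
\]
The summands are simple and pairwise non-isomorphic, so every stable subspace is a sum of some of them.

Reversal of words is an antiautomorphism of $T(V)$ that commutes with $GL(V)$ and fixes each $[[u,v],w]$. It therefore descends to $U$, where it preserves each $U_\lambda$, and hence each stable subspace. Applying it to the stable subspace $VU_\lambda$, and using Pieri's rule, we obtain
\begin{equation}\label{eq:easy}
VU_\lambda=U_\lambda V\subseteq\bigoplus_{\lambda\lessdot\mu\in\Pi_d}U_\mu .
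\end{equation}

\subsection{The sum of transpositions}
Let $C$ be the operator on $T(V)$ that sends a word to the sum of the words obtained by exchanging the letters in two positions:
\[
C(v_1\cdots v_n)=\sum_{i<j}v_1\cdots v_{i-1}\,v_j\,v_{i+1}\cdots v_{j-1}\,v_i\,v_{j+1}\cdots v_n .
\]

\begin{lemma}\label{lem:C}
The operator $C$ descends to $U$ and acts on $U_\lambda$ as the scalar $c(\lambda)$. For $v,w\in V$ and $f\in U$,
\begin{equation}\label{eq:key}
C(vfw)=C(vf)\,w+v\,C(fw)-v\,C(f)\,w+wfv .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue is classical; we recall the computation. The Casimir element $\sum_{a,b}E_{ab}E_{ba}$ of $\mathfrak{gl}_d$ acts on $V^{\otimes n}$ as $nd+2C$. It multiplies a highest weight vector of weight $\lambda$, where $|\lambda|=n$, by
\[
\sum_a\lambda_a^2+\sum_{a<b}(\lambda_a-\lambda_b)=nd+2c(\lambda).
\]
Thus $C$ acts as $c(\lambda)$ on every copy of $S^\lambda(V)$ in $T(V)$. In particular, it preserves all stable subspaces and descends to $U$.

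It suffices to check \eqref{eq:key} when $f$ is a word in $T(V)$. The transpositions fixing the last position of $vfw$ contribute $C(vf)w$, and those fixing the first contribute $vC(fw)$. Those fixing both have been counted twice, and contribute $vC(f)w$. The one remaining transposition gives $wfv$.
\end{proof}

\subsection{Main theorem}
We now show that the inclusion in \eqref{eq:easy} is an equality.

\begin{proposition}\label{prop:step}
If $\lambda\lessdot\mu\in\Pi_d$, then $U_\mu\subseteq VU_\lambda$.
\end{proposition}

\begin{proof}
We use induction on $|\mu|$. Let $\pi\colon U\to U_\mu$ be the projection along the other components. A stable subspace contains $U_\mu$ unless $\pi$ vanishes on it, so suppose, for a contradiction, that $\pi(VU_\lambda)=0$.

Since $V$ generates $U$ and $\mu\ne\varnothing$, we have $\pi(VU_\nu)\ne0$ for some $\nu$. Then $\nu\ne\lambda$, and $\nu\lessdot\mu$ by \eqref{eq:easy}. (For $|\mu|=1$ this is already impossible.) Put $\kappa=\lambda\cap\nu$. It is obtained from $\mu$ by deleting two corners, so the only diagrams strictly between $\kappa$ and $\mu$ are $\lambda$ and $\nu$. By induction, $U_\nu\subseteq VU_\kappa=U_\kappa V$, and therefore
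\begin{equation}\label{eq:nonzero}
\pi(VU_\kappa V)\ne0 .
\end{equation}

Let $v,w\in V$ and $f\in U_\kappa$. Write $vf=\sum_{\kappa\lessdot\tau}g_\tau$ with $g_\tau\in U_\tau$. By \eqref{eq:easy}, $\pi(g_\tau w)=0$ unless $\tau$ is $\lambda$ or $\nu$. Moreover, $\pi(g_\lambda w)=0$, because $U_\lambda V=VU_\lambda$. Only $g_\nu$ contributes, so
\[
\pi\bigl(C(vf)\,w\bigr)=c(\nu)\,\pi(vfw),
\qquad\text{and likewise}\qquad
\pi\bigl(v\,C(fw)\bigr)=c(\nu)\,\pi(vfw).
\]
Applying $\pi$ to \eqref{eq:key} now gives
\[
\pi(wfv)=\delta\,\pi(vfw),\qquad
\delta=c(\mu)-2c(\nu)+c(\kappa)=c(\lambda)-c(\nu).
\]
The same equation holds with $v$ and $w$ exchanged, so $\delta^2=1$ by \eqref{eq:nonzero}. On the other hand, $\delta$ is the difference of the contents of the two deleted corners. If these lie in rows $i<j$, then $\mu_i>\mu_j$, and
\[
|\delta|=(\mu_i-\mu_j)+(j-i)\ge2 .
\]
This is a contradiction.
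\end{proof}

To pass from $U$ to $P$, we use the familiar formulas for the Moyal product with a linear factor.

\begin{lemma}\label{lem:poisson}
A subspace $I\subseteq P$ is a Poisson ideal if and only if $\sigma(I)$ is a two-sided ideal of $U$.
\end{lemma}

\begin{proof}
We claim that for $v\in V$ and $f\in P$,
\begin{equation}\label{eq:moyal}
2\sigma(vf)=v\sigma(f)+\sigma(f)v,\qquad
\sigma(\{v,f\})=v\sigma(f)-\sigma(f)v .
\end{equation}
The powers $u^m$, $u\in\nn_2(V)$, span $P$, so we may take $f=u^m$. As $z=[v,u]$ is central, the elements $u^ivu^{m-i}=vu^m-izu^{m-1}$ of $U$, for $0\le i\le m$, form an arithmetic progression. Their mean $\sigma(vu^m)$ is therefore the mean of the first and last terms. The difference of those two terms is $mzu^{m-1}=\sigma(\{v,u^m\})$. This proves \eqref{eq:moyal}.

Consequently, $\sigma(I)$ is a two-sided ideal exactly when $VI\subseteq I$ and $\{V,I\}\subseteq I$. These conditions hold for a Poisson ideal. Conversely, they imply that $I$ is an ideal of $P$, because $(v\wedge w)f=\{v,wf\}-w\{v,f\}$. The Leibniz rule and the centrality of $\Lambda^2(V)$ then give $\{P,I\}\subseteq I$.
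\end{proof}

\begin{theorem}\label{th:main}
The maps
\[
\calF\longmapsto\bigoplus_{\lambda\in\calF}U_\lambda,
\qquad
\calF\longmapsto\bigoplus_{\lambda\in\calF}P_\lambda
\]
are inclusion-preserving bijections from the set of filters in $\Pi_d$ onto, respectively, the set of $GL(V)$-stable ideals of $U(\nn_2(V))$ and the set of $GL(V)$-stable Poisson ideals of $S(V\oplus\Lambda^2(V))$.
\end{theorem}

\begin{proof}
A stable subspace of $U$ has the form $J=\bigoplus_{\lambda\in\calF}U_\lambda$ for a unique subset $\calF\subseteq\Pi_d$. By \eqref{eq:easy} and Proposition~\ref{prop:step},
\begin{equation}\label{eq:product}
VU_\lambda=U_\lambda V=\bigoplus_{\lambda\lessdot\mu\in\Pi_d}U_\mu .
\end{equation}
Since $V$ generates $U$, the subspace $J$ is an ideal (left, right or two-sided) if and only if $\calF$ is closed under adding a box within $\Pi_d$, that is, if and only if $\calF$ is a filter. The statement for $P$ follows from Lemma~\ref{lem:poisson}.
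\end{proof}

The version for $V_\infty=\bigcup_d\kk^d$ and $GL_\infty=\bigcup_dGL_d$, which is \cite[Cor.~3.5]{DL}, follows by taking unions.

\begin{corollary}\label{cor:infinite}
Filters in the lattice of all partitions classify, in the same way, the $GL_\infty$-stable ideals of $U(\nn_2(V_\infty))$ and the $GL_\infty$-stable Poisson ideals of $S(V_\infty\oplus\Lambda^2(V_\infty))$.
\end{corollary}

\begin{proof}
A highest weight vector in $U(\nn_2(\kk^d))$ remains one in $U(\nn_2(\kk^{d+1}))$. So for fixed $\lambda$ the components $U_\lambda$ increase with $d$, and their union is a simple $GL_\infty$-module. Intersecting a stable subspace with each $U(\nn_2(\kk^d))$ shows that it is a sum of such unions. Formula \eqref{eq:product} and Lemma~\ref{lem:poisson} pass to the union, and we conclude as before.
\end{proof}

\begin{remark}
The defining relations of $U$ entered the proof of \eqref{eq:product} only through multiplicity-freeness and invariance under reversal. The proof therefore applies to every multiplicity-free quotient $A$ of $T(V)$ by an ideal stable under $GL(V)$ and under reversal, if we put $A_\lambda=0$ for the missing components. The partitions occurring in $A$ form a set closed under removing boxes, and the stable ideals of $A$ correspond to the filters in that set.
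\end{remark}

\section{Weak identities of Weyl and Heisenberg algebras}\label{sec:weak}

Let $W$ be a subspace of an associative algebra $A$. An element of $\kk\langle x_1,x_2,\ldots\rangle=T(V_\infty)$ is a \emph{weak identity} of $(A,W)$ if it vanishes whenever the variables take values in $W$. Weak identities form an ideal stable under linear substitutions of the variables, and generation is understood in the class of such ideals.

\begin{lemma}\label{lem:criterion}
Suppose that $\dim W=r\ge1$, that $[[W,W],W]=0$, and that some value of $\st_r$ on $W$ is not nilpotent. Then $[[x_1,x_2],x_3]$ and $\st_{r+1}$ generate the weak identities of $(A,W)$.
\end{lemma}

\begin{proof}
Both polynomials are weak identities, the second because it is alternating in more than $\dim W$ variables. By Corollary~\ref{cor:infinite}, the image of the ideal of weak identities in $U(\nn_2(V_\infty))$ corresponds to a filter $\calF$.

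The polynomial $\st_{r+1}$ generates the only copy of $\Lambda^{r+1}(V_\infty)$ in $T(V_\infty)$, which must map onto $U_{(1^{r+1})}$. So the stable ideal generated by its image corresponds to the filter of all diagrams with more than $r$ rows. If $\calF$ contained any other diagram, it would contain a rectangle $(m^r)$ with $m\ge1$. But $\st_r^m$ is a highest weight vector of weight $(m^r)$ in $T(V_\infty)$, so its image lies in $U_{(m^r)}$. Hence $\st_r^m$ would be a weak identity, contrary to the hypothesis.
\end{proof}

The Lie algebra $\hh_{2n+1}$ has a basis $p_1,q_1,\ldots,p_n,q_n,z$, with $z$ central, $[p_i,q_j]=\delta_{ij}z$ and $[p_i,p_j]=[q_i,q_j]=0$. The Weyl algebra is $\mathsf A_n=U(\hh_{2n+1})/(z-1)$, and $\mathsf V_n$ is spanned by the images of the $p_i$ and $q_i$.

\begin{theorem}\label{th:weak}
Let $n\ge1$. The weak identities of $(\mathsf A_n,\mathsf V_n)$ are generated by $[[x_1,x_2],x_3]$ and $\st_{2n+1}$. Those of $(U(\hh_{2n+1}),\hh_{2n+1})$ are generated by $[[x_1,x_2],x_3]$ and $\st_{2n+2}$.
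\end{theorem}

\begin{proof}
We evaluate the standard polynomials by Rosset's device \cite{Ros}. Let $a_1,\ldots,a_{2n+1}$ be the basis of $\hh_{2n+1}$ in the order listed, and let $\xi_1,\xi_2,\ldots$ be Grassmann variables commuting with $U(\hh_{2n+1})$. For $r\in\{2n,2n+1\}$, put $\theta=\sum_{i\le r}a_i\xi_i$. Then
\[
\theta^r=\st_r(a_1,\ldots,a_r)\,\xi_1\cdots\xi_r,\qquad
\theta^2=z\sum_{j=1}^n\xi_{2j-1}\xi_{2j},\qquad
\theta^{2n}=n!\,z^n\xi_1\cdots\xi_{2n}.
\]
It follows that
\[
\st_{2n}(a_1,\ldots,a_{2n})=n!\,z^n,\qquad
\st_{2n+1}(a_1,\ldots,a_{2n+1})=n!\,z^{n+1}.
\]
The first value becomes the nonzero scalar $n!$ in $\mathsf A_n$, and the second is not nilpotent in $U(\hh_{2n+1})$. Lemma~\ref{lem:criterion} applies to both pairs.
\end{proof}

\end{document}
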